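# The switch map on UNil is multiplication by $t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brookman, Davis and Khan computed the involution of $\mathrm{UNil}_*(\mathbb Z;\mathbb Z,\mathbb Z)$ induced by interchanging the factors of $\mathbb Z_2*\mathbb Z_2$. They used it to classify the manifolds homotopy equivalent to $P^n\#P^n$. We give a short proof of their computation: inside the $L$-theory of $\mathbb Z[t,t^{-1}]$, the involution multiplies a form by $t$. We also prove the classification for all $n\ge4$ at once, and correct its statement when $4\mid n$.

## 1. Introduction

Let $D=\langle a,b\mid a^2=b^2=1\rangle$ and write $\mathrm{UNil}_d=\mathrm{UNil}_d(\mathbb Z;\mathbb Z,\mathbb Z)$. Cappell [C1] defined a split injection $i:\mathrm{UNil}_d\to L_d(\mathbb Z[D])$. The automorphism $a\leftrightarrow b$ induces an involution $\mathrm{sw}$ of $\mathrm{UNil}_d$, the *switch map*. Lück [Lü] asked what it is.

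The groups themselves were computed in [C1, CK, CR, CD, BR]. One has $\mathrm{UNil}_0=\mathrm{UNil}_1=0$. Connolly and Davis [CD, Theorems 1.2 and 1.7] give isomorphisms
$$j_0:\frac{t\mathbb Z_2[t]}{\{p^2-p\}}\to \mathrm{UNil}_2,\qquad (j_1\ \ j_2):\frac{t\mathbb Z_4[t]}{\{2p(t^2)-2p(t)\}}\times t\mathbb Z_2[t]\to \mathrm{UNil}_3,$$
whose definitions are recalled in §2.1. The main result of Brookman, Davis and Khan is the following [BDK, Theorem 1].

**Theorem 1.**

1. *The switch map on $\mathrm{UNil}_2$ is the identity.*
2. *In the coordinates $(j_1\ j_2)$, the switch map on $\mathrm{UNil}_3$ is $\begin{pmatrix}1&0\\ \pi&1\end{pmatrix}$, where $\pi$ is reduction modulo $2$.*

For the application, let $n\ge4$, $\epsilon=(-1)^{n+1}$ and $U=\mathrm{UNil}_{n+1}(\mathbb Z;\mathbb Z^\epsilon,\mathbb Z^\epsilon)$. By Cappell's semiperiodicity,
$$U=\mathrm{UNil}_3,\ \mathrm{UNil}_2,\ 0,\ 0\qquad\text{for } n\equiv0,1,2,3 \pmod 4 .$$
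Let $\bar I_n$ and $\bar J_n$ be the sets of homeomorphism classes of closed manifolds homotopy equivalent to real projective space $P^n$ and to $P^n\#P^n$, respectively. For odd $n$, let $I_n$ and $J_n$ be the oriented versions, and let $x\mapsto\bar x$ reverse orientation. For even $n$, put $I_n=\bar I_n$, $J_n=\bar J_n$ and $\bar x=x$.

Given $x,y\in I_n$ and $u\in U$, let $X(x,y,u)$ be the manifold obtained from $x\#y\to P^n\#P^n$ by Wall realization of $i(u)$.

**Theorem 2.** *Let $n\geq 4$.*

1. *The map $X$ identifies $\bar J_n$ with the quotient of $I_n\times I_n\times U$ by the commuting involutions*
$$\sigma(x,y,u)=(y,x,\mathrm{sw}\,u),\qquad \rho(x,y,u)=(\bar x,\bar y,-u).$$
*For odd $n$, it identifies $J_n$ with the quotient by $\sigma$ alone.*
2. *If $4\nmid n$, then $X$ induces a bijection $\{\text{unordered pairs from }I_n\}\times (U/\mathrm{sw})\to J_n$.*
3. *If $u\ne0$, then $X(x,y,u)$ is not a connected sum of manifolds with fundamental group $\mathbb Z_2$.*
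4. *The maps $I_n\to\bar I_n$ and $J_n\to\bar J_n$ are bijective for $n\not\equiv3\pmod 4$, and at most two-to-one for $n\equiv3 \pmod 4$.*

Parts (2)–(4) are [BDK, Theorem 2], except that (2) is asserted there for every $n$. For $4\mid n$ that assertion is false as stated, and (1) is the correct classification; see §4. All references to [BDK] are to the arXiv version.

### Previous proofs and what is new

The only earlier proof of Theorem 1 that I know is the one in [BDK]. It constructs an explicit map from the reduced $L$-theory of $\mathbb Z[t]$ to $L_*(\mathbb Z[D])$, writes down chain complexes for the generators of $\mathrm{UNil}_3$, and switches them over the noncommutative ring $\mathbb Z[D]$. It then has to show that a linking form of rank eight is Witt trivial. This takes a sublagrangian found from characteristic elements, followed by an Arf invariant computation. Arf invariants are also used for $\mathrm{UNil}_2$.

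The new ingredient here is Proposition 3, a closed formula for the switch map on all elements in all degrees. Both parts of Theorem 1 follow from it in a few lines, and none of the steps just listed is needed. The only extra input is Ranicki's theorem that $L_*(\mathbb Z[t])\to L_*(\mathbb Z[t^{\pm1}])$ is injective. That theorem is already used in [CR] to establish the isomorphism on which the coordinates $j_0,j_1,j_2$ depend.

For the classification, [BDK] use Cappell's nilpotent normal cobordism construction, its relative form, and the Poincaré conjecture. They treat $n=5$ and $n=4$ separately, the latter by homology splitting and neck exchange (see also [JK, Kh]). We use one Mayer–Vietoris argument instead. No result of [BDK] is used below.

## 2. Proof of Theorem 1

### 2.1. Definitions and standard facts

Let $R$ be a ring with involution and let $\eta=(-1)^m$. An $\eta$-quadratic form on a free $R$-module is a square matrix $\psi$, taken modulo matrices $\chi-\eta\chi^*$. A change of basis $g$ replaces $\psi$ by $g^*\psi g$. For square matrices $\mu,\nu$ of the same size, put
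$$\Psi(\mu,\nu)=\begin{pmatrix}\mu&1\\0&\nu\end{pmatrix}.$$
Throughout, $\bar t=t$ and $\Lambda=\mathbb Z[t^{\pm1}]$.

**Even degrees.** An element $[\mu,\nu]$ of $\mathrm{UNil}_{2m}(R;R,R)$ is represented by $\eta$-quadratic forms $\mu$ on a free module and $\nu$ on its dual. They satisfy a nilpotence condition that is symmetric in $\mu$ and $\nu$. Cappell's map [C1] and the Connolly–Ranicki map [CR, Definition 13] are
$$i[\mu,\nu]=[\Psi(\mu a,\nu b)]\in L_{2m}(R[D]),\qquad r[\mu,\nu]=[\Psi(\mu,t\nu)]\in L_{2m}(R[t]).$$
(Attaching $t$ to $\mu$ instead replaces $r$ by $r\circ\mathrm{sw}$, which does not affect Theorem 1.)

**Odd degrees.** Let $\bar z=z^{-1}$. If $\widetilde K_0(A)=0$, as holds for $A=\mathbb Z[t]$, $\Lambda$ and $\mathbb Z[D]$, the Shaneson–Ranicki splitting [R2] for free $L$-groups reads
$$L_{2m}(A[z^{\pm1}])=L_{2m}(A)\oplus L_{2m-1}(A).\tag{1}$$
The first summand is included by extension of scalars, and the second by product with the circle. Let $B$ be the projection to the second summand.

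By definition, $\mathrm{UNil}_{2m-1}$ is a quotient of the group of based pairs $[\mu,\nu]$ over $R=\mathbb Z[z^{\pm1}]$. The maps $i$ and $r$ in odd degrees are the even-degree maps followed by $B$ [C1; CR, §1.5].

**Injectivity.** In every degree, both maps
$$\mathrm{UNil}_d\xrightarrow{\ r\ }L_d(\mathbb Z[t])\longrightarrow L_d(\Lambda)\tag{2}$$
are injective. For the first this is [CR, Theorem A]. For the second it is [R1, §5.1], restated in [CR, §1.2]. We use (2) to regard $\mathrm{UNil}_d$ as a subgroup of $L_d(\Lambda)$.

**The coordinates.** A nonsingular quadratic linking form $(T,\lambda,q)$ has a class in $L_3$, namely that of a one-dimensional Poincaré complex $(C,\psi)$ presenting it. Here $T=H^1(C)$, and $\lambda$ and $q$ are given by formulas linear in $\psi$ [R1, Proposition 3.4.1]. This construction commutes with the localization $\mathbb Z[t]\to\Lambda$.

For $p,g\in\Lambda$, let $P_{p,g}=[\Psi(p,g)]\in L_2(\Lambda)$. Let $N_{p,g}\in L_3(\Lambda)$ be the class of the linking form on $(\Lambda/2)^2$ with basis $e,f$ and
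$$\lambda(e,f)=1/2,\qquad q(e)=p/2,\qquad q(f)=g .$$
Here $\lambda$ is taken modulo $\Lambda$, $q$ is taken modulo $2\Lambda$, and $\lambda(x,x)\equiv q(x)$. The Connolly–Davis isomorphisms are given, for $k\ge1$, by
$$j_0[t^k]=P_{t^k,1},\qquad j_1[t^k]=N_{t^k,1},\qquad j_2[t^k]=N_{1,t^k}-N_{t,t^{k-1}}.$$

### 2.2. The formula for the switch map

Define $\tau:L_d(\Lambda)\to L_d(\Lambda)$ by $\tau[C,\psi]=[C,t\psi]$. Multiplication by $t$ on $C$ carries $\psi$ to $t^2\psi$, so
$$\tau^2=1.$$

**Proposition 3.** *For every $d$, the switch map is the restriction of $\tau$ to $\mathrm{UNil}_d\subset L_d(\Lambda)$.*

*Proof.* The changes of basis $\begin{pmatrix}0&1\\ \eta&0\end{pmatrix}$ and $\begin{pmatrix}1&0\\0&t^{-1}\end{pmatrix}$ give isometries
$$\Psi(\mu,\nu)\cong\Psi(\nu,\mu),\qquad t\,\Psi(\mu,\nu)\cong\Psi(t\mu,t^{-1}\nu).\tag{3}$$
Interchanging $a$ and $b$ takes $\Psi(\mu a,\nu b)$ to $\Psi(\mu b,\nu a)\cong\Psi(\nu a,\mu b)$. Hence $\mathrm{sw}[\mu,\nu]=[\nu,\mu]$. On the other hand, over $R[t^{\pm1}]$,
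$$t\,\Psi(\mu,t\nu)\cong\Psi(t\mu,\nu)\cong\Psi(\nu,t\mu).$$
The left side is $t$ times the form $r[\mu,\nu]$, and the right side is $r[\nu,\mu]$. Taking $R=\mathbb Z$ proves the proposition for even $d$.

For odd $d$, take $R=\mathbb Z[z^{\pm1}]$ and apply $B$. The projection $B$ commutes with maps of the ring $A$ and with multiplying a quadratic structure by $t$, because both inclusions in (1) do. ∎

The formula $\mathrm{sw}[\mu,\nu]=[\nu,\mu]$ holds, with the same proof, when $\bar a=-a$ and $\bar b=-b$. The semiperiodicity isomorphism $\mathrm{UNil}_d(\mathbb Z;\mathbb Z^-,\mathbb Z^-)\cong\mathrm{UNil}_{d+2}$ leaves the matrices $\mu,\nu$ unchanged, so it commutes with the switch map.

*Proof of Theorem 1.* Multiply the form defining $P_{p,g}$ or $N_{p,g}$ by $t$, and divide the second basis vector by $t$. This gives
$$\tau P_{p,g}=P_{tp,\,t^{-1}g},\qquad \tau N_{p,g}=N_{tp,\,t^{-1}g}.$$

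(1) Since $j_0[t^{2k}]=j_0[t^k]$, the classes $P_{t^k,1}$ with $k$ odd generate $\mathrm{UNil}_2$. For odd $k$ we have $\tau=\tau^{-k}$. So, using (3) in the last step,
$$\tau P_{t^k,1}=\tau^{-k}P_{t^k,1}=P_{1,t^k}=P_{t^k,1}.$$

(2) Put $u=j_1[t^k]$ and $v=j_2[t^k]$. Then
$$v=N_{1,t^k}-N_{t,t^{k-1}}=\tau^{-k}u-\tau^{1-k}u=\pm(\tau u-u).$$
The domain of $j_2$ has exponent two, so $v=-v$. Therefore $\tau u=u+v$ and $\tau v=-v=v$. This is the stated matrix on a set of generators. ∎

## 3. Proof of Theorem 2

Write
$$M=P^n\#P^n=S^{n-1}\times[-2,2]\,\big/\,(w,\pm2)\sim(-w,\pm2).$$
Its universal cover is $\widetilde M=S^{n-1}\times\mathbb R$, with $a(w,s)=(-w,-4-s)$ and $b(w,s)=(-w,4-s)$. The manifold $M$ is the union of the neck $\{|s|\le1\}$ and two pieces $M_\pm=\{\pm s\ge1\}$.

Fix a reflection $w\mapsto w'$ of $S^{n-1}$. Define commuting involutions of $M$ by
$$\sigma[w,s]=[w',-s],\qquad \rho[w,s]=[w',s].$$
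For a loop $\gamma:[-1,1]\to SO(n)$ based at $1$, let $\delta_\gamma$ be the homeomorphism given by $[w,s]\mapsto[\gamma(s)w,s]$ on the neck and by the identity elsewhere. Identify $M_+$ with $P^n$ minus an open disc, and identify $M_-$ with $M_+$ by $\sigma$.

Let $\mathcal S(Y)$ denote the topological structure set of $Y$ relative to its boundary. The groups $1$, $\mathbb Z_2$ and $D$ have trivial Whitehead groups and reduced projective class groups, so decorations play no role.

### 3.1. Self-equivalences

The generators in part (b) below are due to Cappell [C2]; see also [JK]. We include a proof.

**Lemma 4.** (a) *A self-homotopy equivalence of $P^n$, assumed to preserve orientation if $n$ is odd, is homotopic to the identity. Hence $\mathcal S(P^n)=I_n$.*

(b) *Every self-homotopy equivalence of $M$ is homotopic to some $\sigma^k\rho^l\delta_\gamma$ with $k,l\in\{0,1\}$.*

*Proof.* An odd map $S^m\to S^m$ of degree one is homotopic to the identity through odd maps. Indeed, the only obstruction lies in $H^m(P^m;\pi_m(S^m))\cong\mathbb Z$, where the coefficients are twisted by the orientation character. This group injects into $H^m(S^m;\mathbb Z)$, where the obstruction becomes the difference of the degrees.

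(a) The equivalence lifts to an odd map of degree one; for even $n$, use the fact that its two lifts have opposite degrees. So it is homotopic to the identity. For odd $n$, a reflection reverses the orientation of $P^n$, so every element of $I_n$ admits an orientation-preserving equivalence to $P^n$. Thus $\mathcal S(P^n)=I_n$ for all $n$.

(b) The group $\mathrm{Out}(D)$ is generated by the switch. After composing with $\sigma$ if necessary, the equivalence therefore has a $D$-equivariant lift. A straight-line homotopy in the $\mathbb R$ coordinate puts this lift in the form $(w,s)\mapsto(f_s(w),s)$. After composing with $\rho$ if necessary, each $f_s$ lies in the space $G$ of degree-one self-maps of $S^{n-1}$.

Such an equivariant map is the same as a path $(f_s)_{-2\le s\le2}$ in $G$ whose endpoints are odd maps. By the first paragraph we can deform it to a loop based at the identity. The evaluation fibration $G\to S^{n-1}$ shows that $\pi_1(G)$ is a quotient of $\pi_n(S^{n-1})=\mathbb Z_2$. The $J$-homomorphism maps $\pi_1(SO(n-1))$ onto the latter group. So the loop deforms to a loop $\gamma$ in $SO(n)$, which we may take to be constant outside $[-1,1]$. ∎

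### 3.2. The structure set

We use two standard theorems.

**The algebraic surgery sequence.** Let $\mathbb L$ be the $1$-connective quadratic $L$-spectrum of $\mathbb Z$. In particular $\pi_0\mathbb L=\pi_1\mathbb L=0$. For a space $Y$ with orientation character, let $\mathbb S(Y)$ be the cofibre of the assembly map. Its homotopy groups fit in an exact sequence
$$\cdots\to H_m(Y;\mathbb L)\to L_m(\mathbb Z[\pi_1Y])\to\mathbb S_m(Y)\to H_{m-1}(Y;\mathbb L)\to\cdots,$$
with everything twisted by the orientation character.

For a compact $n$-manifold $Y$ with trivial Whitehead group there is a bijection $\mathcal S(Y)\cong\mathbb S_{n+1}(Y)$. Under it, Wall realization is translation. Extension by the identity along a codimension-zero embedding, possibly of a disconnected manifold, is the induced homomorphism. For $n\ge5$ see [R3, Theorem 18.5 and Appendix A]. The same holds for $n=4$ and good fundamental groups, such as $\mathbb Z_2$ and $D$ [FQ, §11.3; R4, Proposition 1.1 and Remark 1.2].

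**Cappell's decomposition** ([C1]; see also [CR, Introduction]). Let $\mathbf L'$ be the homotopy pushout of the $L$-spectra
$$\mathbf L(\mathbb Z[\mathbb Z_2])\leftarrow\mathbf L(\mathbb Z)\to\mathbf L(\mathbb Z[\mathbb Z_2]),$$
with orientation character $\epsilon$ on both sides. For all $m$, the natural map and $i$ give an isomorphism
$$\pi_m\mathbf L'\oplus\mathrm{UNil}_m(\mathbb Z;\mathbb Z^\epsilon,\mathbb Z^\epsilon)\cong L_m(\mathbb Z[D]).$$

The idea of applying Mayer–Vietoris sequences to structure groups is Ranicki's [R1, §7.6].

**Lemma 5.** *The map $\mathcal S(P^n)\times\mathcal S(P^n)\times U\to\mathcal S(M)$ given by $(x,y,u)\mapsto i(u)\cdot(x\#y)$ is a bijection.*

*Proof.* Let $\mathbb S'$ be the homotopy pushout of $\mathbb S(M_-)\leftarrow\mathbb S(S^{n-1})\to\mathbb S(M_+)$. Homology satisfies excision, so $\mathbf L'\to\mathbf L(\mathbb Z[D])$ and $\mathbb S'\to\mathbb S(M)$ have the same cofibre $K$. By Cappell's decomposition, the composite
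$$\mathrm{UNil}_m(\mathbb Z;\mathbb Z^\epsilon,\mathbb Z^\epsilon)\to L_m(\mathbb Z[D])\to\mathbb S_m(M)\to\pi_mK$$
is an isomorphism for all $m$. Hence $\mathbb S_{n+1}(M)=\pi_{n+1}\mathbb S'\oplus U$.

Since $S^{n-1}$ is simply connected, for $m\ge 2$ we have
$$\mathbb S_m(S^{n-1})\cong\widetilde H_{m-1}(S^{n-1};\mathbb L)=\pi_{m-n}\mathbb L.$$
This vanishes for $m=n,n+1$. So $\pi_{n+1}\mathbb S'=\mathbb S_{n+1}(M_-)\oplus\mathbb S_{n+1}(M_+)$.

Finally, $P^n$ is obtained from $M_\pm$ by attaching an $n$-cell, which does not change $\pi_1$. Thus
$$\mathbb S_m(P^n,M_\pm)\cong H_{m-1}(P^n,M_\pm;\mathbb L)=\pi_{m-n-1}\mathbb L,$$
which vanishes for $m=n+1,n+2$. So extension by the identity is a bijection $\mathcal S(M_\pm)\to\mathcal S(P^n)$. Extending structures on $M_-$ and $M_+$ by the identity over the neck gives their connected sum, and the lemma follows. ∎

### 3.3. The classification

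*Proof of Theorem 2.* (1) The set $\bar J_n$ is the quotient of $\mathcal S(M)$ by the self-homotopy equivalences of $M$, acting by composition. For odd $n$, the set $J_n$ is the quotient by those that preserve orientation. By Lemmas 4 and 5, it suffices to compute the action of $\sigma$, $\rho$ and $\delta_\gamma$ on triples $(x,y,u)$.

Surgery obstructions over $M$ are defined using an orientation of $\widetilde M$, and they change sign when it is reversed. Suppose a homeomorphism $f$ has a lift $\tilde f$ with $\tilde fg=\phi(g)\tilde f$ for $g\in D$. Composing a normal bordism with $f\times\mathrm{id}$ then changes its obstruction $\theta$ to $\deg(\tilde f)\,\phi_*\theta$. We apply this to the evident lifts.

- The map $\sigma$ interchanges $M_-$ and $M_+$. Its lift has degree $1$ and interchanges $a$ and $b$. So it sends $(x,y,u)$ to $(y,x,\mathrm{sw}\,u)$.
- The map $\rho$ restricts on each $M_\pm$ to a reflection of $P^n$. Its lift has degree $-1$ and commutes with $D$. So it sends $(x,y,u)$ to $(\bar x,\bar y,-u)$.
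- The map $\delta_\gamma$ fixes the structure $x\#y$, because the same twist can be made in the neck of the domain. Its lift has degree $1$ and commutes with $D$. So it acts trivially.

For odd $n$, the map $\sigma^k\rho^l\delta_\gamma$ preserves orientation exactly when $l=0$. This proves (1).

(2) If $n\equiv2,3\pmod4$, then $U=0$. If $n\equiv1\pmod4$, then $\mathrm{sw}=1$ by Theorem 1. In all three cases $\sigma(x,y,u)=(y,x,u)$. For $n\equiv2\pmod 4$ the involution $\rho$ acts trivially. Now apply (1).

(3) Suppose $X(x,y,u)\cong X_1\#X_2$ with $\pi_1X_1=\pi_1X_2=\mathbb Z_2$. Its universal cover is homotopy equivalent to $S^{n-1}$. It is also a chain of twice-punctured copies of $\widetilde X_1$ and $\widetilde X_2$, glued along $(n-1)$-spheres. The Mayer–Vietoris sequence gives $H_m(\widetilde X_k)=0$ for $1\le m\le n-2$. By Poincaré duality, $\widetilde X_k$ is a homotopy sphere.

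The quotient of a homotopy sphere by a free involution is homotopy equivalent to $P^n$ [W, Chapter 14]. So $X(x,y,u)\cong X(x_1,x_2,0)$ for some $x_1,x_2\in I_n$, and (1) forces $u=0$.

(4) For even $n$ the maps are identities. For odd $n$ they are at most two-to-one, since a connected manifold has at most two orientations. Let $n\equiv1\pmod4$. Then $2U=0$, so by (1) it suffices to show that $\bar x=x$ for all $x\in I_n$.

The group $L_{n+1}(\mathbb Z[\mathbb Z_2])=L_2(\mathbb Z)$ [W, §13A] lies in the image of assembly, so it acts trivially on $\mathcal S(P^n)$. A structure is therefore determined by its normal invariant in $[P^n,G/\mathrm{TOP}]$. Since $\pi_n(G/\mathrm{TOP})=0$, this invariant is determined by its restriction to $P^{n-1}$. The reflection of $P^n$ fixing $P^{n-1}$ pointwise reverses orientation and preserves that restriction. Hence $\bar x=x$. ∎

## 4. The correction when $4\mid n$

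Let $4\mid n$, so that $U=\mathrm{UNil}_3$. Put $u=j_1[t]$ and $v=j_2[t]$. Evaluation at $t=1$ on the domain of $j_1$ shows that $u$ has order four. So the four elements $\pm u$ and $\pm\mathrm{sw}\,u=\pm u+v$ are distinct. The rule in Theorem 2(2) then fails in two ways.

**It is not well defined.** The set $I_n$ has $2^{n/2-1}\ge2$ elements ([KS, p. 331], with [FQ] for $n=4$). Choose $x\ne y$ in $I_n$. By Theorem 2(1), the manifolds $X(x,y,u)$ and $X(x,y,\mathrm{sw}\,u)$ are not homeomorphic. The switch must act on the pair and on $U$ simultaneously, as it does in the proof given in [BDK].

**It misses an identification.** We have $X(x,x,u)\cong X(x,x,-u)$, although $u$ and $-u$ differ in $U/\mathrm{sw}$. The reflection $\rho$ is said in [BDK] to be isotopic to the identity for even $n$. But its lift acts by $-1$ on $H_{n-1}(\widetilde M)=\mathbb Z$, where all covering transformations act trivially when $n$ is even. So $\rho$ is not homotopic to the identity.

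By Theorem 2(1), the correct statement for $4\mid n$ is that $J_n$ maps onto the set of unordered pairs from $I_n$. The fibre over $\{x,y\}$ is $U/\{\pm1\}$ if $x\ne y$, and $U/\{\pm1,\pm\mathrm{sw}\}$ if $x=y$. Theorem 1 makes the second quotient explicit.
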